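\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Bun}{\mathrm{Bun}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sh}{sh}
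\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}

\title[Ordinary and divided-power jet spaces of $\Bun_G$]{Ordinary and divided-power jet spaces of $\Bun_G$\\ at an arbitrary bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a geometrically reduced projective curve over a field, or a flat family of such curves over a noetherian local ring, and let $G$ be a smooth affine group scheme over $X$. For every $G$-bundle $P$ we describe the algebra of ordinary $n$-jets of $\Bun_G$ at $P$, in any characteristic. It is glued from forms on powers of the curve with simple poles along consecutive diagonals, taken modulo explicit shuffle relations. Symmetrizing these forms identifies the divided-power jets with the polydifferentials of Beilinson and Drinfeld, as algebras with divided powers. Both descriptions also compute the higher cohomology that appears when $P$ has infinitesimal automorphisms. This extends a theorem of Grantcharov, which treats divided-power jets for semisimple groups, smooth curves and bundles without infinitesimal automorphisms.
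\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $P$ be a principal $G$-bundle on a smooth projective curve $X$. The cotangent space of $\Bun_G$ at $P$ is $H^0(X,\g_P^*\otimes\omega_X)$, and one would like an equally concrete description of the jets of higher order. In characteristic $0$, a description by forms on $X^n$ with poles along the diagonals was put forward in \cite{BG,BD94,Gi}, and others were given in \cite{Ran,EV}. Still in characteristic $0$, bundles with automorphisms can be treated by Lie algebra homology or chiral homology \cite{HS,BD04,Ro}. In arbitrary characteristic, the closest result is due to Grantcharov \cite[Theorem 4.5]{Gr} and builds on the local theory of \cite{BD94}. Over an algebraically closed field, for $G$ semisimple and $H^0(X,\g_P)=0$, it gives an isomorphism of vector spaces
\begin{equation}\label{eq:old}
J^{n,PD}_P\simeq\Omega_n(X).
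\end{equation}
The left side is the space of divided-power $n$-jets. The right side consists of tuples of symmetric forms on $X^r$, $r\le n$, with simple poles whose residues are prescribed by the Lie bracket.

In characteristic $p$, divided-power jets kill the $p$-th power of every function vanishing at $P$. So \eqref{eq:old} does not describe the ordinary jets $J^n_P$, which are the truncations of the completed local ring. Moreover, the condition $H^0(X,\g_P)=0$ excludes many bundles, for example all bundles on $\mathbf P^1$ when $G\neq1$ is semisimple.

Our main results, Theorems \ref{thm:ordinary} and \ref{thm:PD}, remove both restrictions. They hold for every smooth affine group scheme $G$ over $X$ and every $P$. The curve may be singular, and the base may be any noetherian local ring. At a point of a stack the jets form complexes $RJ^n_P$ and $RJ^{n,PD}_P$, whose zeroth cohomology algebras are $J^n_P$ and $J^{n,PD}_P$. We prove that
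$$RJ^n_P\simeq\check C(\fU,\cJ_n),\qquad RJ^{n,PD}_P\simeq\check C(\fU,\Omega_n).$$
Here $\fU$ consists of the complements of at least $n+1$ disjoint ample divisors. The algebra $\cJ_n(U)$ is a quotient of an algebra of \emph{chain forms}. These are forms on $U^r$ with simple poles only along the diagonals $x_i=x_{i+1}$, whose residues are prescribed by the product of distributions on the group. The quotient is by explicit shuffle relations, and the jet attached to a chain form is an explicit sum of iterated residues. In degree zero the second statement says that \eqref{eq:old} holds for every $P$, as an isomorphism of algebras with divided powers. For $GL_d$ the algebra $\cJ_n(U)$ has a smaller presentation, as an abelianization (Corollary \ref{cor:GL}). We consider only jets of functions, and do not treat the twisted or higher-dimensional statements announced in \cite{Gi}.

Several ingredients have precedents. Pairing polydifferentials with loops by iterated residues is the idea of \cite{BD94}. Forms with poles along a chain of diagonals, and their relation with shuffles, occur in the theory of the KZ equations \cite{Lo}. The series \eqref{eq:f} is modelled on Atkinson's recursion for the Birkhoff factorization \cite{At,CK,Me}. The descent argument in Proposition \ref{prop:descent} is the usual one for polynomial functors, as in \cite{We}. Corollary \ref{cor:GL} parallels the known relation between commutative and noncommutative deformations of sheaves; see \cite{Ka}. We do not use \eqref{eq:old} in the proofs.

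\subsection{}
Section \ref{sec:res} collects the facts on residues that we need. Section \ref{sec:jets} defines the jet complexes and reduces their computation to affine open subsets of the curve. Section \ref{sec:chain} introduces chain forms and proves the theorem on ordinary jets. Section \ref{sec:PD} deduces the theorem on divided-power jets, and diagram \eqref{eq:summary} displays the two results together.

\section{Residues on $X^n$}\label{sec:res}

Throughout, $k$ is a noetherian local ring and $X$ is a flat projective $k$-scheme whose fibres are geometrically reduced of pure dimension one. Write $X_0$ for the closed fibre, $X^{sm}$ for the smooth locus and $\omega$ for the relative dualizing sheaf. This sheaf is $k$-flat, commutes with base change, has Cohen--Macaulay fibres of full support, and equals $\Omega^1_{X/k}$ on $X^{sm}$. We use Serre duality and the residue theorem \cite{Con}. The latter says that, after any noetherian base change, a section of $\omega$ defined off finitely many disjoint sections of $X^{sm}$ has residues summing to zero.

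\subsection{Covers}
A \emph{boundary} is an ample relative effective Cartier divisor $D\subset X$. Its complement is affine, and is called a \emph{standard} open set. Given finitely many boundaries, there is another one disjoint from them. Indeed, choose a section on $X_0$ of a high power of an ample line bundle which vanishes at no point of the given divisors and on no irreducible component, and lift it to $X$.

Fix integers $N\ge n\ge1$ and pairwise disjoint boundaries $D_0,\dots,D_N$. Put $U_i=X\setminus D_i$ and $\fU=(U_0,\dots,U_N)$. For a presheaf $\mathcal F$ on standard open sets, $\check C(\fU,\mathcal F)$ denotes the alternating \v Cech complex. For $r\le n$ the sets $U_i^r$ cover $X^r$. Thus $\fU$ plays the role of an open cover of the space of subsets of $X$ with at most $n$ elements.

\subsection{Residue along a diagonal}
Let $U$ be standard or equal to $X$. Let $\Delta_{ij}\subset U^r$ be the diagonal $x_i=x_j$, and let $\mathring U^r$ be the complement of all diagonals. Let $\Delta_{ij}^\circ\subset\Delta_{ij}$ be the open part where $x_i\in X^{sm}$ and no other pair of coordinates coincides.

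Let $\mathcal E$ be a vector bundle on $X^r$. An \emph{$\mathcal E$-form on $U^r$} is a homomorphism $\alpha:\mathcal E\to\omega^{\boxtimes r}$ over $\mathring U^r$ with at most a simple pole along each $\Delta^\circ_{ij}$. Its residue is the homomorphism $\mathcal E|_{\Delta^\circ_{ij}}\to\omega^{\boxtimes(r-1)}$ defined, in any local coordinate $t$, by
\begin{equation}\label{eq:res}
\alpha=\frac{dt_j}{t_i-t_j}\,\Res_{ij}\alpha+\text{regular}.
\end{equation}
Permuting the factors of $\omega^{\boxtimes r}$ introduces no signs, so $\Res_{ji}=-\Res_{ij}$.

\begin{lemma}\label{lem:hartogs}
An $\mathcal E$-form $\alpha$ extends to the complement in $U^r$ of those $\Delta_{ij}$ for which $\Res_{ij}\alpha\ne0$. On $(U\cap X^{sm})^r$ it has at most simple poles along these divisors. Suppose that all residues vanish, $U$ is standard, and $\mathcal E$ is a subbundle of $\mathcal V^{\boxtimes r}$. Then $\alpha$ is a finite sum of restrictions of products $\phi_1\boxtimes\dots\boxtimes\phi_r$ with $\phi_i\in\Hom_U(\mathcal V,\omega)$.
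\end{lemma}
\begin{proof}
The complement of $\mathring U^r\cup\bigcup\Delta^\circ_{ij}$ has codimension at least $2$ in every fibre. The sheaf $\omega^{\boxtimes r}$ is $k$-flat with Cohen--Macaulay fibres, so it has depth at least $2$ along this set. Hence sections of its twists by vector bundles extend uniquely across the set. For the last claim, $\mathcal E$ is a direct summand of $\mathcal V^{\boxtimes r}$ on the affine scheme $U^r$, and we apply the K\"unneth formula.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $U$ is standard, there is a section $\mathsf S$ of $\cO\boxtimes\omega$ on $\mathring U^2$ which has the form $dt_2/(t_1-t_2)+\mathrm{regular}$ along $\Delta^\circ_{12}$.
\end{lemma}
\begin{proof}
Let $I_\Delta$ be the ideal of the diagonal $\Delta$. We have $p_1^!\cO_U=\cO\boxtimes\omega[1]$ and $\Delta^!p_1^!=\mathrm{id}$, so $\mathcal Ext^1(\cO_\Delta,\cO\boxtimes\omega)=\cO_U$. As $U^2$ is affine, the connecting map $\Hom(I_\Delta,\cO\boxtimes\omega)\to\cO(U)$ is onto. Over the smooth locus this map is the residue, up to sign.
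\end{proof}

\subsection{Iterated residue}
Let $A$ be a commutative ring and $E\subset\{1,\dots,r-1\}$. Consider
\begin{equation}\label{eq:series}
\Theta=h\prod_{j\in E}(t_j-t_{j+1})^{-1},\qquad h\in A[[t_1,\dots,t_r]][(t_1\cdots t_r)^{-1}].
\end{equation}
Let $\res\Theta$ be the coefficient of $(t_1\cdots t_r)^{-1}$ in the image of $\Theta$ in $A((t_1))\cdots((t_r))$. Thus we take the residue in $t_r$ first and in $t_1$ last. Let $B_i$ be the same iterated Laurent series ring with $t_i$ omitted. We also write $\res:B_i\to A$ for its iterated residue. The following is a form of Parshin's identity.

\begin{lemma}\label{lem:parshin}
Let $\Theta_0\in B_i$ be the coefficient of $t_i^{-1}$ in the image of $\Theta$ in $B_i((t_i))$. Let $\Theta_1\in B_i$ be $((t_i-t_{i+1})\Theta)|_{t_i=t_{i+1}}$ if $i\in E$, and $0$ otherwise. Then $\res\Theta=\res\Theta_0+\res\Theta_1$.
\end{lemma}
\begin{proof}
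By homogeneity only finitely many monomials of $h$ contribute, so assume that $h$ is a monomial. Each coefficient of the expanded product then comes from at most one term. The two expansions of $\Theta$ differ only in the factor $(t_i-t_{i+1})^{-1}$, if it is present, and there the difference is $\sum_{e\in\mathbf Z}t_{i+1}^et_i^{-e-1}$. Multiplying by this series and taking the coefficient of $t_i^{-1}$ amounts to setting $t_i=t_{i+1}$.
\end{proof}

\section{Jets on $\Bun_G$}\label{sec:jets}

Fix a smooth affine group scheme $G$ over $X$ and a $G$-torsor $P$. Let $\cG$ be the group scheme of automorphisms of $P$, and let $\g_P$ be its Lie algebra.

\subsection{Test algebras}
An \emph{ordinary test algebra} is an augmented commutative $k$-algebra $A=k\oplus I$, finite over $k$, with $I^{n+1}=0$. A \emph{PD test algebra} has in addition divided powers $\gamma_j$ on $I$ with $I^{[n+1]}=0$. Here $I^{[d]}$ is generated by the products $\gamma_{j_1}(u_1)\cdots\gamma_{j_s}(u_s)$ with $\sum j_i\ge d$; see \cite[\S3]{BO}. Morphisms preserve all this structure.

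We treat the two cases together, using a superscript $*$ which is either empty or $PD$. For a flat $k$-module $V$, let $\sF(V)$ be the truncated symmetric algebra $\Sym^{\le n}V$ in the first case, and the truncated divided power algebra $\Gamma^{\le n}V$ in the second. In both cases $\Hom(\sF(V),A)=\Hom_k(V,I)$.

\subsection{Jet complexes}
A deformation of $P$ over $A$ is a $G$-torsor $Q$ on $X_A$ with an isomorphism $Q|_X\simeq P$. Let $\cX$ be the category of pairs $(A,Q)$, with $A$ a test algebra of the chosen kind. A morphism $(A,Q)\to(A',Q')$ consists of a morphism $A\to A'$ and an isomorphism of deformations $Q_{A'}\simeq Q'$.

\begin{definition}
The \emph{jet complex} and the \emph{jet algebra} of $\Bun_G$ at $P$ are
$$RJ^{n,*}_P=R\varprojlim_{(A,Q)\in\cX}A,\qquad J^{n,*}_P=H^0(RJ^{n,*}_P).$$
\end{definition}

Thus a jet is a natural rule $f$ assigning an element $f(Q)\in A$ to every deformation. The complex is the truncated infinitesimal, respectively crystalline, cohomology of $\Spec k\to\Bun_G$.

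Derived limits of this kind are computed by the \v Cech--Alexander method. Suppose that $h$ is a functor from $\cX$ to nonempty sets, and that each power $h^{q+1}$ is represented by an object with underlying algebra $R_q$. Then $\mathbf Z[h^{\bullet+1}]$ is a projective resolution of the constant functor, so
\begin{equation}\label{eq:CA}
RJ^{n,*}_P\simeq(R_0\to R_1\to R_2\to\cdots).
\end{equation}
In particular, $J^{n,*}_P$ consists of the jets on a smooth chart $M\to\Bun_G$ through $P$ whose two pullbacks to $M\times_{\Bun_G}M$ agree.

\subsection{Level structures and descent}
Let $D$ be a boundary or zero. A \emph{level-$D$ structure} on $Q$ is an isomorphism of deformations $P_A\simeq Q$ over $D_A$. Adding this datum gives a category $\cX_D$. We define $RJ^{n,*}(\cX_D)$ and $J^{n,*}(\cX_D)$ as before, and \eqref{eq:CA} applies to them.

\begin{lemma}\label{lem:rep}
Suppose $H^0(X_0,\g_P(-D))=0$. Then $V_D=H^0(X,\g_P^*\otimes\omega(D))$ is finite free, and $\cX_D$ has an initial object with underlying algebra $\sF(V_D)$. Its first-order part is given by Serre duality, and the PD object is induced from the ordinary one. Consequently $RJ^{n,*}(\cX_D)\simeq\sF(V_D)$, placed in degree $0$.
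\end{lemma}
\begin{proof}
By smoothness, deformations with level structure are Zariski torsors under the sheaf of sections of $\cG$ on $X_A$ that are trivial modulo $I$ and along $D$. Passing from $A/J$ to $A$, where $IJ=0$, extends this sheaf centrally by $\g_P(-D)\otimes J$. By base change and duality, $V_D$ is finite free, and the groups $H^0$, $H^1$, $H^2$ of $\g_P(-D)\otimes J$ are $0$, $\Hom(V_D,J)$, $0$. So there are no automorphisms, and the lifts of a deformation from $A/J$ to $A$ form a nonempty torsor under $\Hom(V_D,J)$.

Lift the tautological deformation over $k\oplus V_D$ to $\Sym^{\le n}V_D$. Pulling it back maps $\Hom(V_D,I)$ to the set of isomorphism classes over $A$, compatibly with the torsor structures. This map is bijective, by induction on the nilpotency order of $I$. Since $\Hom(V_D,I)=\Hom(\sF(V_D),A)$, both cases follow.
\end{proof}

For $D=0$ the lemma shows that, when $P$ has no infinitesimal automorphisms, our jets are the usual jets of the universal deformation. These are the ones considered in \cite{Gr}.

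For any boundary $D$, the lemma applies to $mD$ when $m\gg0$. For $U=X\setminus D$ put
$$J^{n,*}(U)=\varinjlim_mJ^{n,*}(\cX_{mD}),\qquad V(U)=H^0(U,\g_P^*\otimes\omega)=\varinjlim_m V_{mD}.$$
These are presheaves on standard open sets. Each $f\in J^n(U)$ has a constant term $f(P)\in k$ and a differential $df\in V(U)$.

\begin{cor}\label{cor:free}
Let $\ell:V(U)\to J^n(U)$ be linear, with $\ell(v)(P)=0$ and $d\ell(v)=v$. Then $\ell$ induces isomorphisms $\Sym^{\le n}V(U)\simeq J^n(U)$ and $\Gamma^{\le n}V(U)\simeq J^{n,PD}(U)$.
\end{cor}
\begin{proof}
Filter by powers, respectively divided powers, of the augmentation ideal. By Lemma \ref{lem:rep} and passage to the limit, the associated graded algebra of $J^{n,*}(U)$ is $\sF(V(U))$. On it our map is the identity.
\end{proof}

\begin{prop}\label{prop:descent}
For every $P$, restriction induces an isomorphism $RJ^{n,*}_P\simeq\check C(\fU,J^{n,*})$ in the derived category of $k$-modules.
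\end{prop}
\begin{proof}
Let $D$ be a boundary. It is affine, so every deformation has a level-$D$ structure. These structures form a torsor under $\ker(\cG(D_A)\to\cG(D))$. Formal coordinates on $\cG|_D$ identify this kernel, as a set and naturally in $A$, with $\Hom(L_D,I)$. Here $L_D$ is the finite free module dual to $H^0(D,\g_P|_D)$.

Fix a boundary $D'$ to which Lemma \ref{lem:rep} applies, and let $h(A,Q)$ be the set of level-$D'$ structures on $Q$. By that lemma and the preceding paragraph, $h^{q+1}$ is represented by an object $Y_q$ with algebra $\sF(M_q)$, where $M_q=V_{D'}\oplus L_{D'}^{\oplus q}$.

Take $m\gg0$. For $S\subset\{0,\dots,N\}$ put $D_S=\sum_{i\in S}D_i$. The pullback of $h^{q+1}$ to $\cX_{mD_S}$ is also representable; call its algebra $R_{q,S}$. Choosing a level-$mD_i$ structure on $Y_q$ for every $i$ gives isomorphisms
$$R_{q,S}\simeq\sF\Big(M_q\oplus\bigoplus_{i\in S}L_{mD_i}\Big).$$
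For fixed $q$, they are compatible with inclusions of subsets $S$.

Consider the double complex formed by the $R_{q,S}$, including $S=\emptyset$. For fixed $q$, decompose it according to the multidegree in $L_{mD_0},\dots,L_{mD_N}$. Let $S_0$ be the set of indices at which a given multidegree is positive. The corresponding summand has one copy of a fixed module for each $S\supset S_0$, with the \v Cech differential. It is exact, because $|S_0|\le n<N+1$. Hence the total complex is exact.

For fixed $S$, the complex $R_{\bullet,S}$ computes $RJ^{n,*}(\cX_{mD_S})$ by \eqref{eq:CA}. If $S=\emptyset$, this is $RJ^{n,*}_P$. Otherwise it is $J^{n,*}(\cX_{mD_S})$ in degree $0$, by Lemma \ref{lem:rep}. So $RJ^{n,*}_P$ is quasi-isomorphic to the \v Cech complex of the algebras $J^{n,*}(\cX_{mD_S})$, $S\ne\emptyset$. The double complex is functorial in $m$, and we pass to the direct limit.
\end{proof}

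\section{Chain forms and ordinary jets}\label{sec:chain}

In this section $U=X\setminus D$ is a standard open set.

\subsection{The algebra of chain forms}
Let $\m\subset\cO_{\cG}$ be the ideal of the unit section, and put
$$\cA_j=(\m/\m^{j+1})^*,\qquad\cA=\bigcup_j\cA_j.$$
Thus $\cA$ is the augmentation ideal of the algebra of distributions on $\cG$ \cite[I.7]{Ja}. It is an associative $\cO_X$-algebra without unit. We have $\cA_0=0$ and $\cA_i\cA_j\subset\cA_{i+j}$, and the quotients $\cA_j/\cA_{j-1}$ are vector bundles. Also $\cA_1=\g_P$, with the commutator as its bracket. Consider the vector bundle
$$\cA^{(r)}=\sum_{j_1+\dots+j_r\le n}\cA_{j_1}\boxtimes\dots\boxtimes\cA_{j_r}\ \subset\ \cA_n^{\boxtimes r}$$
on $X^r$. It is a subbundle, and it vanishes for $r>n$. We write an $\cA^{(r)}$-form as a multilinear expression $\alpha_r(a_1,\dots,a_r)$. Each argument is attached to a point of $X$, and this point moves with it when arguments are permuted.

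\begin{definition}
A \emph{chain form} on $U$ is a tuple $\alpha=(\alpha_0,\dots,\alpha_n)$, where $\alpha_0\in k$ and $\alpha_r$ is an $\cA^{(r)}$-form on $U^r$, such that $\Res_{ij}\alpha_r=0$ for $|i-j|>1$ and
\begin{equation}\label{eq:chain}
\Res_{i,i+1}\alpha_r(a_1,\dots,a_r)=\alpha_{r-1}(a_1,\dots,a_ia_{i+1},\dots,a_r).
\end{equation}
The module of chain forms is denoted by $\cC_n(\cA)(U)$.
\end{definition}

For smooth $X$, Lemma \ref{lem:hartogs} says that $\alpha_r$ is logarithmic along the normal crossing divisor $\bigcup_i\Delta_{i,i+1}$. Chain forms make up an associative algebra under concatenation:
$$(\alpha\beta)_r=\sum_{s=0}^r\alpha_s\boxtimes\beta_{r-s}.$$
Indeed, the term $s=i$ has no residue along $\Delta_{i,i+1}$, and the residues of the other terms give each term of $(\alpha\beta)_{r-1}$ once. The ideal $\cC^+$ defined by $\alpha_0=0$ satisfies $(\cC^+)^{n+1}=0$.

\begin{lemma}\label{lem:gen}
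There is a linear map $\phi\mapsto[\phi]$ from $\Hom_U(\cA_n,\omega)$ to $\cC^+$ with $[\phi]_1=\phi$. The map $\alpha\mapsto\alpha_1$ is an isomorphism $\cC^+/(\cC^+)^2\simeq\Hom_U(\cA_n,\omega)$.
\end{lemma}
\begin{proof}
The filtration of $\cA$ splits over $U$, with projective summands. So the identity on the diagonal of $U^2$ lifts to a filtered map $p_2^*\cA\to p_1^*\cA$. Let $\mathsf K$ be its product with the kernel $\mathsf S$ of Lemma \ref{lem:kernel}. Set
$$[\phi]_r(a_1,\dots,a_r)=\phi\Big(a_1\,\mathsf K_{12}\big(a_2\,\mathsf K_{23}(\cdots a_{r-1}\,\mathsf K_{r-1,r}(a_r))\big)\Big).$$
Taking $\Res_{i,i+1}$ deletes $\mathsf K_{i,i+1}$, so \eqref{eq:chain} follows from associativity.

Now suppose $\alpha_0=\dots=\alpha_{r-1}=0$. Then $\alpha_r$ has no residues, so by Lemma \ref{lem:hartogs} it is a sum of products $\phi_1\boxtimes\dots\boxtimes\phi_r$. Subtracting the corresponding products $[\phi_1]\cdots[\phi_r]$ kills $\alpha_r$ too. By induction $\alpha\in(\cC^+)^r$, and the case $r=2$ finishes the proof.
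\end{proof}

\subsection{The shuffle relations}
Apply the same construction to $\cG\times\cG$. Its algebra is
$$\cB=(\cA\otimes1)\oplus(1\otimes\cA)\oplus(\cA\otimes\cA),$$
with the tensor product filtration. Write $a'=a\otimes1$ and $a''=1\otimes a$. The diagonal of $\cG$ induces the coproduct $\delta:\cA\to\cB$, and the projections induce $\pi_1,\pi_2:\cB\to\cA$. These are maps of filtered algebras, so they give homomorphisms $\delta^*,\pi_1^*,\pi_2^*$ on chain forms. For $\beta\in\cC_n(\cB)(U)$ define
$$\beta_{r,s}(a_1,\dots,a_r;b_1,\dots,b_s)=\sum_u\beta_{r+s}(u),\qquad(\sh\beta)_d=\sum_{r+s=d}\beta_{r,s},$$
where $u$ runs over the shuffles of the words $(a_1',\dots,a_r')$ and $(b_1'',\dots,b_s'')$. In the second formula $\beta_{r,s}$ is regarded as an $\cA^{(d)}$-form, whose first $r$ arguments are the $a_i$.

\begin{lemma}\label{lem:sh}
There are finitely many $\alpha^l,\tilde\alpha^l\in\cC_n(\cA)(U)$ such that $\beta_{r,s}=\sum_l\alpha^l_r\boxtimes\tilde\alpha^l_s$ for all $r+s\le n$. In particular $\sh\beta=\sum_l\alpha^l\tilde\alpha^l$ is a chain form.
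\end{lemma}
\begin{proof}
Consider the residue of $\beta_{r,s}$ where the points of $a_i$ and $b_j$ collide. Only shuffles in which $a_i'$ and $b_j''$ are adjacent contribute. They cancel in pairs, since $a_i'b_j''=b_j''a_i'$ and interchanging the two points changes the sign of the residue. Within each of the two groups of arguments, the family $(\beta_{r,s})$ satisfies the residue conditions of a chain form.

Take any family with these properties whose components vanish for $r+s<d$. Its components with $r+s=d$ have no residues, so they are sums of products $\phi_1\boxtimes\dots\boxtimes\phi_d$. For each such product, subtract the family $(\alpha_i\boxtimes\tilde\alpha_j)_{i,j}$, where $\alpha=[\phi_1]\cdots[\phi_r]$ and $\tilde\alpha=[\phi_{r+1}]\cdots[\phi_d]$. This preserves the properties and kills the components of total degree $d$. The lemma follows by induction.
\end{proof}

\begin{definition}
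Set
$$\cJ_n(U)=\operatorname{coker}\big(\delta^*-\sh:\ \cC_n(\cB)(U)\longrightarrow\cC_n(\cA)(U)\big).$$
\end{definition}

\begin{lemma}\label{lem:quot}
The module $\cJ_n(U)$ is a commutative quotient algebra of $\cC_n(\cA)(U)$. It is generated by the classes of any set of elements $\alpha\in\cC^+$ whose restrictions $\alpha_1|_{\g_P}$ span $V(U)$.
\end{lemma}
\begin{proof}
Let $W\subset\cC^+$ be the image of $\delta^*-\sh$. Cutting a shuffle into two consecutive pieces gives
$$(\beta\tilde\beta)_{r,s}=\sum_{i,j}\beta_{i,j}\boxtimes\tilde\beta_{r-i,s-j},$$
where $\beta_{i,j}$ receives the first $i$ arguments of the first group and the first $j$ of the second. Moreover $(\pi_1^*\alpha)_{r,s}$ is $\alpha_r$ for $s=0$ and is zero otherwise, and symmetrically for $\pi_2^*$. Since $\delta^*\pi_i^*=\mathrm{id}$, we obtain
\begin{align*}
(\delta^*-\sh)(\pi_1^*\alpha\cdot\beta\cdot\pi_2^*\tilde\alpha)&=\alpha\cdot(\delta^*-\sh)(\beta)\cdot\tilde\alpha,\\
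(\delta^*-\sh)(\pi_2^*\alpha\cdot\pi_1^*\tilde\alpha)&=\alpha\tilde\alpha-\tilde\alpha\alpha.
\end{align*}
So $W$ is a two-sided ideal containing all commutators.

The first component of $(\delta^*-\sh)\beta$ is $a\mapsto\beta_1(\delta a-a'-a'')$. By Lemma \ref{lem:gen} for $\cB$, the component $\beta_1$ is arbitrary. The map $a\mapsto\delta a-a'-a''$ is dual to the multiplication $\m\otimes\m\to\m/\m^{n+1}$. Hence the first components of the elements of $W$ fill out $H^0(U,\m^2/\m^{n+1}\otimes\omega)$, which is the kernel of $\Hom_U(\cA_n,\omega)\to V(U)$. Lemma \ref{lem:gen} now gives $\cC^+/((\cC^+)^2+W)\simeq V(U)$. As $\cC^+$ is nilpotent, the claim on generators follows.
\end{proof}

\subsection{Pairing chain forms with deformations}
Let $A=k\oplus I$ be an ordinary test algebra, and put $\cA_I=\sum_j\cA_j\otimes I^j$. This is a sheaf of nilpotent rings. A section $g$ of $\cG$ on $X_A$ which is trivial modulo $I$ defines a functional on $\cO_\cG$ sending $\m^j$ into $\cO_X\otimes I^j$. In this way such sections form a subgroup of $1+\cA_I$. Since $I^{n+1}=0$, an external product of $r$ sections of $\cA_I$ lies in $\cA^{(r)}\otimes A$. So we can evaluate $\alpha_r$ on it.

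Fix a chain form $\alpha$. Choose $m$ so that every $\alpha_r$ extends to a homomorphism $\cA^{(r)}\to\omega(mD)^{\boxtimes r}$ on $X^r\setminus\bigcup_i\Delta_{i,i+1}$. After passing to an \'etale cover of $\Spec k$, we can find a finite set $Z$ of pairwise disjoint sections of $U\cap X^{sm}$ whose sum is ample, and a local coordinate along each of them. We can also make $Z$ disjoint from finitely many given sets of this kind. Until the end of the next proposition we work over such covers; the locality of $k$ is not needed.

For $z\in Z$, let $O_z\subset K_z$ be the rings of the formal disc and the punctured formal disc at $z$. Put $O_Z=\prod O_z$ and $K_Z=\prod K_z$. Let $a_1,\dots,a_r\in\cA_I(K_Z)$. At $(z_1,\dots,z_r)\in Z^r$, the form $\alpha_r(a_1,\dots,a_r)$ equals $\Theta\,dt_1\cdots dt_r$ with $\Theta$ as in \eqref{eq:series}, for $E=\{j:z_j=z_{j+1}\}$. Define
$$\langle a_1|\cdots|a_r\rangle_\alpha=\sum_{(z_1,\dots,z_r)\in Z^r}\res\Theta\ \in A.$$
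The bracket is $\alpha_0$ for $r=0$, and $0$ for $r>n$. It is an iteration of one-variable residues, so it does not depend on the coordinates.

\begin{lemma}\label{lem:rules}
Let $a\in\cA_I(K_Z)$ and $b\in\cA_I(O_Z)$. Let $c$ be a section of $\cA_I$ on $X\setminus Z$ which vanishes on $mD$. Then
\begin{align*}
\langle\cdots|b|a|\cdots\rangle&=\langle\cdots|ba|\cdots\rangle,&\langle\cdots|b\rangle&=0,\\
\langle\cdots|a|c|\cdots\rangle&=\langle\cdots|ac|\cdots\rangle,&\langle c|\cdots\rangle&=0.
\end{align*}
\end{lemma}
\begin{proof}
If the left side has length $r>n$, both sides vanish because $I^{n+1}=0$. Let $r\le n$, and let $i$ be the position of $b$ or $c$. Lemma \ref{lem:parshin} and \eqref{eq:chain} give
\begin{equation}\label{eq:rho}
\langle a_1|\cdots|a_r\rangle=\rho+\langle\cdots|a_ia_{i+1}|\cdots\rangle.
\end{equation}
Here $\rho$ is the same sum of iterated residues with the residue in $t_i$ taken first, and the last term is absent if $i=r$. If $a_i=b$, the expansion in $B_i((t_i))$ has no negative powers of $t_i$. So $\rho=0$, which gives the first line.

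Suppose $a_i=c$, and fix the $z_j$ with $j\ne i$. The coordinates $t_j$ define $B_i$-points $y_j$ of $X^{sm}$, disjoint from one another and from $Z$ and $D$. Substituting them in $\alpha_r(a_1,\dots,a_r)$ gives a section $\eta$ of $\omega$ on $X_{B_i}$ with poles only at $Z$, $y_{i-1}$ and $y_{i+1}$. It has no pole on $D$, by the choice of $m$. By \eqref{eq:res} and \eqref{eq:chain}, its residues at $y_{i-1}$ and $y_{i+1}$ are $-\alpha_{r-1}(\dots,a_{i-1}c,\dots)$ and $\alpha_{r-1}(\dots,ca_{i+1},\dots)$. The residue theorem yields
$$\rho=\langle\cdots|a_{i-1}c|\cdots\rangle-\langle\cdots|ca_{i+1}|\cdots\rangle,$$
with the first term absent if $i=1$ and the second absent if $i=r$. Substituting this in \eqref{eq:rho} gives the second line.
\end{proof}

Let $Q$ be a deformation over $A$ with level-$mD$ structure. Since $X\setminus Z$ is affine, there is an isomorphism of deformations $\tau:P_A\to Q$ over $X\setminus Z$ extending the level structure. Choose also isomorphisms of deformations $\tau_z:P_A\to Q$ over the formal discs. Write the transition function $(\tau_z^{-1}\tau)_{z\in Z}$ as $1+a$ with $a\in\cA_I(K_Z)$, and set
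\begin{equation}\label{eq:f}
f_\alpha(Q)=\sum_{r=0}^n(-1)^r\langle\underbrace{a|\cdots|a}_{r}\rangle_\alpha .
\end{equation}

\begin{prop}\label{prop:pairing}
The element $f_\alpha(Q)$ is independent of the choices, and so descends to $A$. The rule $\alpha\mapsto f_\alpha$ is an algebra homomorphism $\cC_n(\cA)(U)\to J^n(U)$, compatible with restriction to smaller standard open sets. We have $f_\alpha(P)=\alpha_0$ and $df_\alpha=\alpha_1|_{\g_P}$, for the appropriate sign convention in Serre duality.
\end{prop}
\begin{proof}
Let $T$ be the tensor algebra of the $A$-module $\cA_I(K_Z)$ modulo words of length greater than $n$. Write $(a)\in T$ for the one-letter word $a$. The brackets define a linear map $\lambda:T\to A$, and
$$f_\alpha(Q)=\lambda\big((1+(a))^{-1}\big).$$
By Lemma \ref{lem:rules}, $\lambda$ kills the two-sided ideal $\mathfrak r$ generated by all elements $(b)(a)-(ba)$ and $(a)(c)-(ac)$. It also kills $T(b)$ and $(c)T$.

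Changing the $\tau_z$ replaces $1+a$ by $(1+b)(1+a)=1+(a+b+ba)$. Modulo $\mathfrak r$, this replaces $1+(a)$ by $(1+(b))(1+(a))$. The inverse of the latter differs from $(1+(a))^{-1}$ by an element of $T(b)$, so $f_\alpha(Q)$ is unchanged. Changing $\tau$ replaces $1+a$ by $(1+a)(1+c)$. Modulo $\mathfrak r$ the inverse then changes by an element of $(c)T$, and again $f_\alpha(Q)$ is unchanged.

If $Z'$ is disjoint from $Z$, we can compute with $Z\sqcup Z'$, taking $\tau_z=\tau$ for $z\in Z'$. Then $a$ vanishes at $Z'$, and the value is the same. Any two choices of $Z$ can be compared \'etale locally with a third one disjoint from both. This proves independence of the choices. The formula commutes with base change, so $f_\alpha(Q)$ lies in $A$ by \'etale descent.

Naturality in $(A,Q)$, and compatibility with increasing $m$ and shrinking $U$, are clear from \eqref{eq:f}. Multiplicativity follows from
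$$\langle a_1|\cdots|a_r\rangle_{\alpha\beta}=\sum_s\langle a_1|\cdots|a_s\rangle_\alpha\,\langle a_{s+1}|\cdots|a_r\rangle_\beta.$$
Finally, if $I^2=0$, then $a\in\g_P(K_Z)\otimes I$ represents the class of $Q$, and $f_\alpha(Q)=\alpha_0-\sum_z\Res_z\alpha_1(a)$. The residue term is the Serre duality pairing.
\end{proof}

\subsection{Ordinary jets}

\begin{thm}\label{thm:ordinary}
For every $P$ and every standard open set $U$, formula \eqref{eq:f} induces an isomorphism of algebras $\cJ_n(U)\simeq J^n(U)$, compatible with restriction. Consequently
$$RJ^n_P\simeq\check C(\fU,\cJ_n),$$
and there is an isomorphism of algebras
$$J^n_P\simeq\ker\Big(\prod_i\cJ_n(U_i)\longrightarrow\prod_{i<j}\cJ_n(U_i\cap U_j)\Big).$$
\end{thm}
\begin{proof}
We first show that $f_{\delta^*\beta}=f_{\sh\beta}$ for $\beta\in\cC_n(\cB)(U)$. Let $Q$ have a level structure of sufficiently high order. Proposition \ref{prop:pairing} applies to $G\times G$, and we compute $f_\beta(Q\times Q)$ in two ways.

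First use the same trivializations for both factors. The transition function is then $(1+a)\otimes(1+a)=1+\delta a$. Hence $f_\beta(Q\times Q)=f_{\delta^*\beta}(Q)$.

Next choose disjoint sets $Z$ and $Z'$. Present the first factor by a transition function $1+a$ along $Z$, and the second by $1+b$ along $Z'$. The transition function of $Q\times Q$ is $1+a'$ along $Z$ and $1+b''$ along $Z'$. Expanding \eqref{eq:f}, we get a sum over all words in the letters $a'$ and $b''$. There is no pole between a variable near $Z$ and a variable near $Z'$. So each iterated residue depends only on the order of the variables within these two groups. The words with $r$ letters $a'$ and $s$ letters $b''$ therefore contribute $(-1)^{r+s}$ times the iterated residue of $\beta_{r,s}(a,\dots,a;b,\dots,b)$. By Lemma \ref{lem:sh} and Proposition \ref{prop:pairing},
$$f_\beta(Q\times Q)=\sum_lf_{\alpha^l}(Q)\,f_{\tilde\alpha^l}(Q)=f_{\sh\beta}(Q).$$

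We thus have a homomorphism $\cJ_n(U)\to J^n(U)$. Choose a retraction $\cA_n\to\g_P$ over $U$, and use it to extend each $v\in V(U)$ to $\tilde v\in\Hom_U(\cA_n,\omega)$. By Lemma \ref{lem:quot}, the map $v\mapsto[\tilde v]$ induces a surjection $\Sym^{\le n}V(U)\to\cJ_n(U)$. Its composite with $\cJ_n(U)\to J^n(U)$ is an isomorphism by Corollary \ref{cor:free}, since $df_{[\tilde v]}=v$. Hence both maps are isomorphisms. The global statements follow from Proposition \ref{prop:descent}.
\end{proof}

For vector bundles, the algebra of distributions can be replaced by a smaller one.

\begin{cor}\label{cor:GL}
Let $G=GL_d$, and let $P$ correspond to a vector bundle $\mathcal V$. Define chain forms using the algebra $\mathcal End(\mathcal V)$, placed in filtration degree $1$. Then \eqref{eq:f} identifies $J^n(U)$ with the quotient of $\cC_n(\mathcal End(\mathcal V))(U)$ by its commutator ideal.
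\end{cor}
\begin{proof}
Transition functions now lie in $1+\mathcal End(\mathcal V)\otimes I$, and the proofs of Lemmas \ref{lem:gen} and \ref{lem:rules} and of Proposition \ref{prop:pairing} apply unchanged. Since $\cC^+/(\cC^+)^2=V(U)$, the algebra $\Sym^{\le n}V(U)$ surjects onto the quotient in question. Conclude by Corollary \ref{cor:free}, as above.
\end{proof}

\begin{remark}
The shuffle relations contain the Cartier operator. Take $k=\mathbf F_2$, $n=2$, $U=\Spec k[t]\subset\mathbf P^1$, and the trivial torsor under $\mathbf G_a=\Spec k[u]$. Let $\partial,\partial^{(2)}$ be dual to $u,u^2$; then $\partial\cdot\partial=0$. An element of $\cC^+$ is a triple of regular forms $\big(\alpha_1(\partial),\alpha_1(\partial^{(2)}),\alpha_2(\partial,\partial)\big)$. The relations are the triples
$$\big(0,\ \Res_{12}\theta,\ \theta(t_1,t_2)-\theta(t_2,t_1)\big),$$
where $\theta=\beta_2(\partial'',\partial')$ is any form with a simple pole on the diagonal. For $\theta=t_1^{i+1}t_2^i\,dt_1dt_2/(t_1-t_2)$, the relation identifies $(0,t^{2i+1}dt,0)$ with the square of $(t^idt,0,0)$. This square is a nonzero ordinary jet whose divided-power image is zero.

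The endomorphism $u\mapsto u^2$ has zero differential, but it pulls $(t\,dt,0,0)$ back to the nonzero jet $(0,t\,dt,0)$. So a description of ordinary jets that is functorial in $G$ cannot depend only on the Lie algebra.
\end{remark}

\section{Symmetrization and divided-power jets}\label{sec:PD}

\subsection{The algebra of symmetric forms}

\begin{definition}
Let $U$ be standard or equal to $X$. Let $\Omega_n(U)$ consist of the tuples $w=(w_0,\dots,w_n)$, where $w_0\in k$ and $w_r$ is an $S_r$-invariant $\g_P^{\boxtimes r}$-form on $U^r$, such that
$$\Res_{r-1,r}w_r(\xi_1,\dots,\xi_r)=w_{r-1}(\xi_1,\dots,\xi_{r-2},[\xi_{r-1},\xi_r]).$$
\end{definition}

By symmetry, $w$ defines a form $w_S$ on $U^S$ for every set $S$ with at most $n$ elements, and the residue condition holds for every pair $i,j\in S$. Define
\begin{equation}\label{eq:PD}
(w\tilde w)_S=\sum_{S=S'\sqcup S''}w_{S'}\boxtimes\tilde w_{S''},\qquad
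\gamma_j(w)_S=\sum_{\{S^1,\dots,S^j\}}w_{S^1}\boxtimes\dots\boxtimes w_{S^j}.
\end{equation}
In the second formula $w_0=0$, and the sum is over the unordered partitions of $S$ into $j$ nonempty blocks.

A term in \eqref{eq:PD} has a residue along a diagonal only if the two indices lie in the same block. Such decompositions of $S$ correspond bijectively to the decompositions of the set obtained by merging the two indices. So both operations preserve $\Omega_n(U)$.

The axioms for divided powers follow by counting partitions. Colouring the blocks in two colours gives the formulas for $\gamma_j(w+\tilde w)$ and $\gamma_i(w)\gamma_j(w)$. Grouping $ij$ blocks into $i$ groups of size $j$ gives the formula for $\gamma_i(\gamma_j(w))$. Attaching a possibly empty set to each block gives $\gamma_j(\tilde ww)=\tilde w^j\gamma_j(w)$. Thus $\Omega_n(U)$ is an augmented commutative algebra with divided powers, and its augmentation ideal $I$ satisfies $I^{[n+1]}=0$.

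\begin{lemma}\label{lem:sym}
For $U$ standard, the formula
$$\sym(\alpha)_r(\xi_1,\dots,\xi_r)=\sum_{\sigma\in S_r}\alpha_r(\xi_{\sigma(1)},\dots,\xi_{\sigma(r)}),\qquad\xi_i\in\g_P=\cA_1,$$
defines an algebra homomorphism $\sym:\cJ_n(U)\to\Omega_n(U)$.
\end{lemma}
\begin{proof}
The residue along $\Delta_{ij}$ comes from the orderings in which $i$ and $j$ are adjacent. Pairing these orderings produces $\xi_i\xi_j-\xi_j\xi_i$, so $\sym(\alpha)\in\Omega_n(U)$. Symmetrization turns concatenation into the product \eqref{eq:PD}. Finally, $\delta\xi=\xi'+\xi''$ for $\xi\in\g_P$. Hence $\sym(\delta^*\beta)_r$ and $\sym(\sh\beta)_r$ are both equal to the sum of $\beta_r$ over all orderings of the $\xi_i$ and all choices of $\xi_i'$ or $\xi_i''$ for each $i$.
\end{proof}

\subsection{Divided-power jets}

\begin{thm}\label{thm:PD}
For every $P$ and every standard open set $U$, there is a unique homomorphism of algebras with divided powers $\Psi:J^{n,PD}(U)\to\Omega_n(U)$ which sends the image of $f_\alpha$ to $\sym(\alpha)$ for all chain forms $\alpha$. It is an isomorphism, compatible with restriction. Consequently
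$$RJ^{n,PD}_P\simeq\check C(\fU,\Omega_n),\qquad J^{n,PD}_P\simeq\Omega_n(X).$$
The second isomorphism respects products and divided powers, and does not depend on $\fU$.
\end{thm}
\begin{proof}
Put $V=V(U)$. Applying Corollary \ref{cor:free} to $\ell(v)=f_{[\tilde v]}$, we identify $J^n(U)\to J^{n,PD}(U)$ with $\Sym^{\le n}V\to\Gamma^{\le n}V$. By Theorem \ref{thm:ordinary} and Lemma \ref{lem:sym}, the rule $f_\alpha\mapsto\sym(\alpha)$ is an augmented homomorphism $J^n(U)\to\Omega_n(U)$. The universal property of $\Gamma^{\le n}V$ extends it uniquely to $\Psi$. Uniqueness implies compatibility with restriction.

Let $\Omega^{\ge d}$ consist of the tuples with $w_r=0$ for $r<d$. For such a tuple $w_d$ has no residues. By Lemma \ref{lem:hartogs}, $w\mapsto w_d$ embeds $\Omega^{\ge d}/\Omega^{\ge d+1}$ in $(V^{\otimes d})^{S_d}$. By \eqref{eq:PD}, $\Psi$ maps $\Gamma^dV$ into $\Omega^{\ge d}$, and the composite
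$$\Gamma^dV\longrightarrow\Omega^{\ge d}/\Omega^{\ge d+1}\hookrightarrow(V^{\otimes d})^{S_d}$$
is the standard map. Indeed, it sends $\gamma_j(v)$ to $v^{\otimes j}$ and products to shuffle products. The standard map is bijective because $V$ is a direct limit of finite free modules. So both arrows are bijective, and therefore $\Psi$ is bijective.

Proposition \ref{prop:descent} now gives the statement about complexes. Since the $U_i^r$ cover $X^r$ for $r\le n$, we have $\check H^0(\fU,\Omega_n)=\Omega_n(X)$. Lastly, restriction of forms to a smaller standard open set is injective. Hence the isomorphism in degree zero is compatible with $\Psi$ on every standard open set, and this property characterizes it without reference to $\fU$.
\end{proof}

Theorems \ref{thm:ordinary} and \ref{thm:PD} fit into a commutative diagram of algebras:
\begin{equation}\label{eq:summary}
\begin{tikzcd}
J^n_P\arrow[r,"\sim"]\arrow[d]&\check H^0(\fU,\cJ_n)\arrow[d,"\sym"]\\
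J^{n,PD}_P\arrow[r,"\sim"]&\Omega_n(X).
\end{tikzcd}
\end{equation}

\subsection{Consequences}
We only required simple poles along the diagonals. The definition in \cite[Definition 4.2]{Gr} imposes a further logarithmic condition, which turns out to be automatic.

\begin{cor}
Let $X$ be smooth and $w\in\Omega_n(X)$. Then $w_r$ is a section of
$$(\g_P^*)^{\boxtimes r}\otimes\sum_{\sigma\in S_r}\omega^{\boxtimes r}\Big(\sum_i\Delta_{\sigma(i),\sigma(i+1)}\Big).$$
\end{cor}
\begin{proof}
It suffices to check this on each $U_i^r$. By Theorem \ref{thm:PD}, $\Omega_n(U_i)$ is spanned by products of divided powers of symmetrized chain forms. Their components are sums of external products of components of chain forms. The poles of each such product lie along a disjoint union of paths in $\{1,\dots,r\}$, and these paths can be joined into a single one.
\end{proof}

Identifying $\omega^{\boxtimes r}$ with top-degree forms turns invariants into anti-invariants. So in the setting of \cite{Gr}, our $\Omega_n(X)$ is the space in \eqref{eq:old}.

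Over a base such as $\mathbf Z_{(p)}$ or the Witt vectors of a perfect field, ordinary jets can be described by global forms, with no relations.

\begin{cor}
If $k$ has no $\mathbf Z$-torsion, then $J^n_P$ is the subalgebra of $\Omega_n(X)$ formed by the tuples whose restriction to each $U_i$ is the symmetrization of a chain form.
\end{cor}
\begin{proof}
In this case $\Sym^{\le n}V(U)\to\Gamma^{\le n}V(U)$ is injective. So $\sym:\cJ_n(U)\to\Omega_n(U)$ is injective for every standard $U$, and we apply \eqref{eq:summary}.
\end{proof}

\begin{remark}
For $n=1$ either theorem gives $H^1(RJ^{1,*}_P)=H^1(X,\g_P^*\otimes\omega)$. By duality and base change, this vanishes if and only if $H^0(X_0,\g_P)=0$. Together with Lemma \ref{lem:rep}, this shows that the hypothesis on $P$ in \cite{Gr} holds exactly when all the jet complexes are concentrated in degree zero.
\end{remark}

\begin{remark}
Non-constant group schemes allow one to reach non-reduced curves as well. Suppose $\pi:X'\to\mathbf P^1_k$ is finite and flat, and $P$ is a torsor under a smooth affine group scheme on $X'$, with automorphism group $\cG$. Deformations of $P$ are the same as deformations of the trivial torsor under the Weil restriction $\pi_*\cG$, which is smooth and affine. Both theorems apply to the latter.
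\end{remark}

\end{document}
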